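\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\FSet}{\mathcal{F}(G)}
\newcommand{\Int}{\operatorname{Int}}

\title[Kingman's decomposition for amenable groups]{Kingman's decomposition and sub-additive ergodic theorems for amenable groups}
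\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a probability measure preserving action of a countable amenable group, we prove that every sub-additive set map lies, on all sufficiently invariant sets, between the ergodic sums of two functions that are arbitrarily close in $L^1$. For ergodic actions, this yields Kingman's decomposition up to a deterministic sub-linear term. It also shows that the sub-additive ergodic theorem holds along exactly the same F{\o}lner sequences as Birkhoff's theorem, and in particular along every tempered F{\o}lner sequence of every countable amenable group. For set maps that are sub-additive only on disjoint sets, we show that the theorem holds along a F{\o}lner sequence if and only if the sequence has a Vitali covering property. All tempered sequences of tiles have this property.
\end{abstract}

\maketitle
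\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The sub-additive ergodic theorem of Kingman \cite{kingman} is the basic tool for showing that a non-additive quantity, such as a passage time or the logarithm of the norm of a product of matrices, has an almost sure growth rate. Let $T$ be an ergodic transformation of a probability space $(X,\mu)$, and let $(f_n)_n$ be integrable functions such that $f_{n+m}\leq f_n+f_m\circ T^n$ and $\gamma=\inf_n\frac1n\int f_n\,d\mu$ is finite. Kingman found a function $f\in L^1_\mu(X)$ with
\begin{equation}\label{eq:kingman}
f_n=\sum_{i=0}^{n-1}f\circ T^i+r_n,\qquad r_n\geq0,\qquad \int f\,d\mu=\gamma.
\end{equation}
With this decomposition, the almost everywhere convergence of $f_n/n$ to $\gamma$ becomes a consequence of Birkhoff's theorem.

Now let $G$ be a countably infinite amenable group, $\FSet$ the family of its non-empty finite subsets, and $G\acts(X,\mu)$ an ergodic probability measure preserving action. The role of $(f_n)_n$ is played by a \emph{set map} $\varphi\colon\FSet\to L^1_\mu(X)$, always assumed to satisfy $\varphi(Fg)(x)=\varphi(F)(gx)$. The additive set maps are the ergodic sums $S_Ff(x)=\sum_{g\in F}f(gx)$. Two versions of the inequality
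\begin{equation}\label{eq:sub}
\varphi(E\cup F)\leq\varphi(E)+\varphi(F)
\end{equation}
are in use. We call $\varphi$ \emph{sub-additive} if it holds for all $E,F\in\FSet$. This is the hypothesis of the Ornstein--Weiss lemma \cite{ow,gromov}, which underlies the definitions of entropy and mean dimension for amenable groups. We call $\varphi$ \emph{disjointly sub-additive} if it holds for disjoint $E$ and $F$, as is customary for spatial processes. In both cases, the expected growth rate is the \emph{spatial constant}
$$
\gamma(\varphi)=\limsup_{F\to G}\frac{1}{|F|}\int\varphi(F)\,d\mu\in[-\infty,\infty),
$$
where $F\to G$ means that $F$ becomes more and more invariant (see \S\ref{sec:amenable}).

For $G=\Z^d$, Smythe \cite{smythe} and Nguyen \cite{nguyen} extended Kingman's approach under strong forms of sub-additivity. Akcoglu and Krengel \cite{ak} proved almost everywhere convergence along regular families of boxes without these assumptions, and showed that the decomposition in Equation \eqref{eq:kingman} can fail. For general amenable groups, Lindenstrauss \cite{lindenstrauss} proved Birkhoff's theorem along tempered F{\o}lner sequences. Dooley, Golodets, and Zhang \cite{dgz} then asked for the corresponding version of Kingman's theorem. They obtained versions of it for a class of groups and F{\o}lner sequences, under additional hypotheses such as bi-invariance or strong sub-additivity of the set map. Pointwise theorems are also known when the defect of additivity is controlled from both sides \cite{pogorzelski,bi2}. In particular, Brice\~no and Iommi \cite{bi1}, extending work of Cuneo \cite{cuneo}, showed that an asymptotically additive set map is an ergodic sum plus an error that is sub-linear in norm. For a sub-additive set map such an approximation is in general only available in the $L^1$ norm, and this does not determine the pointwise behavior.

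In this article we show that the reduction to the additive case can be carried out on every amenable group, with no assumption beyond Equation \eqref{eq:sub}. Our first result approximates $\varphi$ by ergodic sums in the sense of order.

\begin{restatable}{thm}{theoremone}\label{thm:bounds}
Let $\varphi$ be a sub-additive set map. For every $\epsilon>0$, there exist $f^-\leq f^+$ in $L^1_\mu(X)$ with $\int(f^+-f^-)\,d\mu\leq\epsilon$ such that, for every sufficiently invariant $F\in\FSet$,
$$
S_Ff^-\leq\varphi(F)\leq S_Ff^+\quad\text{almost everywhere}.
$$
Moreover, $f^-$ and $f^+-\varphi(\{1_G\})$ can be chosen to be bounded.
\end{restatable}

The degree of invariance required of $F$ does not depend on the point, and no F{\o}lner sequence is involved. The main difficulty is the lower bound, since sub-additivity only provides estimates from above. The lower bounds for different $\epsilon$ can be merged into a single function.

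\begin{restatable}{cor}{corollaryone}\label{cor:dec}
Let $\varphi$ be a sub-additive set map. There exist $f\in L^1_\mu(X)$ with $\int f\,d\mu=\gamma(\varphi)$, a set map $r$, and a function $b\colon\FSet\to[0,\infty)$ such that
$$
\varphi(F)=S_Ff+r(F),\qquad r(F)\geq-b(F),\qquad \lim_{F\to G}\frac{b(F)}{|F|}=\lim_{F\to G}\frac{\|r(F)\|_1}{|F|}=0.
$$
\end{restatable}

Thus Kingman's decomposition holds up to the deterministic term $b$, which cannot be removed even for $G=\Z$ (Example \ref{ex:triangle}). The main consequence of Theorem \ref{thm:bounds} is that every additive pointwise theorem along F{\o}lner sets implies its sub-additive counterpart, for the same action and under the same integrability condition. We write $A_Ff=S_Ff/|F|$.

\begin{restatable}{thm}{theoremtwo}\label{thm:transfer}
Let $(F_n)_n$ be a F{\o}lner sequence and $1\leq p\leq\infty$. The following are equivalent:
\begin{enumerate}
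\item[(A1)] For every $f\in L^p_\mu(X)$, we have $A_{F_n}f\to\int f\,d\mu$ almost everywhere.
\item[(A2)] For every sub-additive set map $\varphi$ with $\varphi(\{1_G\})\in L^p_\mu(X)$, we have $\varphi(F_n)/|F_n|\to\gamma(\varphi)$ almost everywhere.
\end{enumerate}
In particular, {\rm(A2)} holds with $p=1$ along every tempered F{\o}lner sequence.
\end{restatable}

This applies also where no maximal inequality of weak type $(1,1)$ is available. For instance, it gives convergence along the boxes of $\Z^d$ with no restriction on the ratios of their sides (Corollary \ref{cor:boxes}).

For disjointly sub-additive set maps the answer is different. We say that a sequence $(F_n)_n$ has the \emph{Vitali property} if there exists $c>0$ such that, for every $A\in\FSet$ and every $n\colon A\to\N$, there is $B\subseteq A$ for which
\begin{equation}\label{eq:vitali}
\text{the sets } F_{n(b)}b,\ b\in B, \text{ are pairwise disjoint}\quad\text{and}\quad\sum_{b\in B}|F_{n(b)}|\geq c|A|.
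\end{equation}
Denote by $\rho(F)$ the largest density of a packing by right translates of $F$ (see \S\ref{sec:amenable}).

\begin{restatable}{thm}{theoremthree}\label{thm:vitali}
Given a F{\o}lner sequence $(F_n)_n$, the following are equivalent:
\begin{enumerate}
\item[(B1)] The sequence has the Vitali property.
\item[(B2)] For every ergodic action and every disjointly sub-additive set map $\varphi$, we have $\varphi(F_n)/|F_n|\to\gamma(\varphi)$ almost everywhere, and also in $L^1$ if $\gamma(\varphi)>-\infty$.
\item[(B3)] For every Bernoulli action and every disjointly sub-additive set map $\varphi$ with $|\varphi(F)|\leq|F|$ for all $F$, the sequence $\varphi(F_n)/|F_n|$ converges almost everywhere.
\end{enumerate}
If $(F_n)_n$ is tempered, these conditions hold if and only if $\inf_n\rho(F_n)>0$. In particular, they hold for every tempered F{\o}lner sequence of tiles.
\end{restatable}

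This settles the problem considered in \cite{dgz}, with no additional hypothesis on the set map. We do not know whether every amenable group has a F{\o}lner sequence with the Vitali property. This is a weak form of the question of Weiss \cite{weiss} on the existence of F{\o}lner sequences of tiles. However, on every amenable group convergence is restored by removing a negligible part of each set.

\begin{restatable}{thm}{theoremfour}\label{thm:trim}
Let $\varphi$ be a disjointly sub-additive set map and let $(F_n)_n$ be a F{\o}lner sequence that satisfies {\rm(A1)} with $p=1$. For almost every $x$, every sequence of subsets $E_n\subseteq F_n$ with $|E_n|/|F_n|\to1$ satisfies
$$
\limsup_{n\to\infty}\frac{\varphi(E_n)(x)}{|E_n|}\leq\gamma(\varphi),
$$
and there is such a sequence, depending on $x$, along which $\varphi(E_n)(x)/|E_n|\to\gamma(\varphi)$.
\end{restatable}

The proof of Theorem \ref{thm:bounds}, given in \S\ref{sec:dec}, begins with an almost optimal additive upper bound. Inside a large set, we select a maximal almost disjoint family of sets on which this bound is wasteful. Their union is small on average, and it occupies a definite fraction of every wasteful set. Averaging its indicator function produces a single function, with small integral, whose ergodic averages detect all wasteful sets at once. Maximal almost disjoint families come from Ornstein and Weiss \cite{ow}, and averaging followed by weak compactness appears in Kingman's proof. Testing a convergence theorem on the union of a maximal family goes back to de Possel \cite{possel} in differentiation theory. The role of the Vitali property is modelled on the maximal inequality of \cite{ak} and on the theory of processes indexed by directed sets \cite{es}. We prove Theorem \ref{thm:transfer} in \S\ref{sec:ergodic}, and Theorems \ref{thm:vitali} and \ref{thm:trim} in \S\ref{sec:disjoint}. In \S\ref{sec:thermo} we give an application to relative pressure.

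\section{Preliminaries}

We fix the notation and prove the auxiliary facts on amenable groups that we need.

\subsection{Amenable groups and packings}\label{sec:amenable}

Throughout, $G$ is a countably infinite amenable group with identity $1_G$. Given $K\in\FSet$ and $\delta>0$, a set $F\in\FSet$ is {\bf $(K,\delta)$-invariant} if $|KF\setminus F|\leq\delta|F|$. A statement holds for every {\bf sufficiently invariant} $F$ if, for some $(K,\delta)$, it holds for every $(K,\delta)$-invariant $F$. Limits, upper limits, and lower limits as $F\to G$ are taken along the resulting filter. A sequence $(F_n)_n$ is {\bf F{\o}lner} if, for each $(K,\delta)$, all but finitely many of its terms are $(K,\delta)$-invariant. In this case $|F_n|\to\infty$. The sequence is {\bf tempered} if, for some constant $C_0$,
\begin{equation}\label{eq:tempered}
\Big|\bigcup_{k<n}F_k^{-1}F_n\Big|\leq C_0|F_n|\quad\text{for every } n.
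\end{equation}
Every F{\o}lner sequence has a tempered subsequence \cite{lindenstrauss}.

For $L\in\FSet$ and a finite set $F$, define the {\bf $L$-interior} and the {\bf $L$-boundary} of $F$ by
$$
\Int_LF=\{g\in G:Lg\subseteq F\}\quad\text{and}\quad\partial_LF=L^{-1}F\setminus\Int_LF.
$$
As $F\to G$, both $|\Int_LF|/|F|$ and $|L^{-1}F|/|F|$ tend to $1$, so $|\partial_LF|/|F|\to0$. An element $g$ belongs to $\partial_LF$ exactly when $Lg$ meets both $F$ and its complement. Hence $\partial_L(Fg)=(\partial_LF)g$, and
\begin{equation}\label{eq:boundary}
\partial_L(E\cup F)\ \text{ and }\ \partial_L(E\setminus F)\ \text{ are contained in }\ \partial_LE\cup\partial_LF.
\end{equation}

Let $p_F(\Lambda)$ be the largest size of a subset of $\Lambda$ that is a disjoint union of right translates of $F$. The {\bf packing density} of $F\in\FSet$ is
$$
\rho(F)=\limsup_{\Lambda\to G}\frac{p_F(\Lambda)}{|\Lambda|}.
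$$
We call $F$ a {\bf tile} if $G$ is a disjoint union of right translates of $F$.

\begin{lemma}\label{lem:packing}
Let $F\in\FSet$. Then $\rho(F)\geq|F|/|F^{-1}F|$, and $\rho(F)=1$ if $F$ is a tile. Moreover, every finite $A\subseteq G$ has a subset $B$ such that the sets $Fb$, $b\in B$, are pairwise disjoint and $|F||B|\geq\rho(F)|A|$.
\end{lemma}

\begin{proof}
Let $T\subseteq\Int_F\Lambda$ be a set of largest size such that the sets $Ft$, $t\in T$, are pairwise disjoint. Thus $|F||T|=p_F(\Lambda)$. By maximality, $\Int_F\Lambda\subseteq F^{-1}FT$, which gives the first claim. If $F$ is a tile, the members of a tiling that meet $\Int_{FF^{-1}}\Lambda$ are contained in $\Lambda$, which gives the second.

For the last claim, let $A\neq\emptyset$. We have $\sum_{g\in G}|Ag\cap T|=|A||T|$, and only elements $g\in A^{-1}F^{-1}\Lambda$ contribute. Thus, for some $g$, the set $B=A\cap Tg^{-1}$ satisfies
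$$
|F||B|\geq|A|\frac{p_F(\Lambda)}{|A^{-1}F^{-1}\Lambda|}.
$$
The sets $Fb$, $b\in B$, are pairwise disjoint. Since $A$ has finitely many subsets, we conclude by taking the upper limit as $\Lambda\to G$.
\end{proof}

\subsection{Set maps and ergodic averages}

We fix an ergodic probability measure preserving action $G\acts(X,\mu)$. Set maps are extended by $\varphi(\emptyset)=0$. Since $\FSet$ is countable, we may discard an invariant null set and assume that the identities and inequalities satisfied by the set maps under consideration hold at every point. If $\varphi$ is disjointly sub-additive and $u=\varphi(\{1_G\})$, then $\varphi(F)\leq S_Fu$. If $\varphi$ is sub-additive, then taking $E=F$ in Equation \eqref{eq:sub} shows that $\varphi\geq0$.

The mean ergodic theorem states that $A_Fv\to\int v\,d\mu$ in $L^1$ as $F\to G$, for every $v\in L^1_\mu(X)$ (see \cite[Chapter 4]{kl}). By \cite[Theorem 1.2]{lindenstrauss}, the convergence holds almost everywhere along every tempered F{\o}lner sequence. We will also use that, for $v\in L^\infty_\mu(X)$ and $E\in\FSet$,
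\begin{equation}\label{eq:cob}
\|A_F(A_Ev-v)\|_\infty\leq\|v\|_\infty\max_{e\in E}\frac{|eF\Delta F|}{|F|}\longrightarrow0\quad\text{as } F\to G.
\end{equation}

\begin{lemma}\label{lem:stable}
Suppose that $(F_n)_n$ satisfies {\rm(A1)} with $p=1$, and let $v\in L^1_\mu(X)$. For almost every $x$, we have $A_{E_n}v(x)\to\int v\,d\mu$ for every sequence of subsets $E_n\subseteq F_n$ with $|E_n|/|F_n|\to1$.
\end{lemma}

\begin{proof}
For each $N\in\N$, we have $|S_{F_n}v-S_{E_n}v|\leq N|F_n\setminus E_n|+S_{F_n}(|v|-N)_+$, where $a_+=\max\{a,0\}$. Apply (A1) to $v$ and to the functions $(|v|-N)_+$, and let $N\to\infty$.
\end{proof}

\subsection{Invariant random partitions}

In place of a tiling theorem we use a random partition of $G$. Constructions of this kind are standard in invariant percolation (compare \cite{blps}). We write $\PP$ and $\EE$ for probability and expectation with respect to the partition.

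\begin{lemma}\label{lem:partition}
Given $K\in\FSet$ and $\delta,\theta>0$, there exist $L\in\FSet$ and a random partition of $G$ such that, if $P(g)$ denotes the cell containing $g$, then
\begin{enumerate}
\item[(i)] $P(g)\subseteq Lg$ for every $g\in G$;
\item[(ii)] $P(g)$ has the same distribution as $P(1_G)g$;
\item[(iii)] $P(1_G)$ is $(K,\delta)$-invariant with probability at least $1-\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B\in\FSet$ with $\sum_{k\in K}|B\Delta k^{-1}B|\leq\delta\theta|B|$. Give the elements of $G$ independent labels, uniformly distributed in $[0,1]$. Let $c(g)$ be the element of $B^{-1}g$ with the smallest label, and partition $G$ into the level sets of $c$. Then $P(g)\subseteq Bc(g)\subseteq BB^{-1}g$, so (i) holds with $L=BB^{-1}$. The construction commutes with right translations, so (ii) holds.

Write $P=P(1_G)$. We have $k\in P$ whenever the smallest label of $B^{-1}\cup B^{-1}k$ occurs in $B^{-1}\cap B^{-1}k$. Hence $\PP(k\notin P)\leq|B\Delta k^{-1}B|/|B|$. By (ii),
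$$
\EE\frac{|kP\setminus P|}{|P|}=\sum_{g\in G}\EE\frac{\one[1_G\in P(g),\ kg\notin P(g)]}{|P(g)|}=\sum_{g\in G}\EE\frac{\one[g^{-1}\in P,\ k\notin P]}{|P|}=\PP(k\notin P).
$$
Summing over $k\in K$ gives $\EE(|KP\setminus P|/|P|)\leq\delta\theta$, and (iii) follows from Markov's inequality.
\end{proof}

\section{A decomposition theorem for sub-additive set maps}\label{sec:dec}

In the first two subsections we only assume disjoint sub-additivity, so that the results can be used again in \S\ref{sec:disjoint}.

\subsection{Additive majorants}

\begin{lemma}\label{lem:majorant}
Let $\varphi$ be a disjointly sub-additive set map with $\varphi(\{1_G\})\leq M$ for a constant $M\geq0$. For every real number $a>\gamma(\varphi)$, there exist $f\in L^\infty_\mu(X)$, $L\in\FSet$, and $C\geq0$ such that $f\leq M$, $\gamma(\varphi)\leq\int f\,d\mu<a$, and
\begin{equation}\label{eq:majorant}
\varphi(F)\leq S_Ff+C|\partial_LF|\quad\text{for every finite } F\subseteq G.
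\end{equation}
\end{lemma}

\begin{proof}
Pick $a'\in(\gamma(\varphi),a)$ and $(K,\delta)$ such that $\int\varphi(F)\,d\mu\leq a'|F|$ for every $(K,\delta)$-invariant $F$. Apply Lemma \ref{lem:partition} with $\theta$ so small that $a'+\theta|M-a'|<a$. Since $\varphi(E)\leq M|E|$ for every $E$,
$$
\EE\int\frac{\varphi(P(1_G))}{|P(1_G)|}\,d\mu<a.
$$
Set $q(E)=\max\{\varphi(E)/|E|,-N\}$ and $f=\EE\,q(P(1_G))$. The expectation is a finite sum, so $\int f\,d\mu<a$ if $N\geq0$ is large enough. We have $-N\leq f\leq M$ and $f(gx)=\EE\,q(P(g))(x)$.

A finite set $F$ is the disjoint union of the cells that it contains and of the singletons $\{g\}$ with $g\in F$ and $P(g)\not\subseteq F$. Each such $g$ belongs to $\partial_LF$, and $\varphi(\{g\})\leq M\leq q(P(g))+M+N$. Therefore,
$$
\varphi(F)\leq\sum_{g\in F}q(P(g))+(M+N)|\partial_LF|.
$$
Taking expectations gives Equation \eqref{eq:majorant} with $C=M+N$. Integrating that inequality and letting $F\to G$ gives $\gamma(\varphi)\leq\int f\,d\mu$.
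\end{proof}

Given $f$, $L$, and $C$ as in Lemma \ref{lem:majorant}, we measure the gap between $S_Ff$ and $\varphi(F)$ by the two set maps
\begin{equation}\label{eq:DR}
D(F)=S_Ff-\varphi(F)-C|\partial_LF|\quad\text{and}\quad R(F)=S_Ff-\varphi(F)+C|\partial_LF|.
\end{equation}
The next lemma says that a gap on a subset is inherited by the whole set.

\begin{lemma}\label{lem:gap}
If $U\subseteq\Lambda\in\FSet$, then $D(U)\leq R(\Lambda)$. Moreover, $R\geq0$ and
$$
\liminf_{\Lambda\to G}\frac{1}{|\Lambda|}\int R(\Lambda)\,d\mu=\int f\,d\mu-\gamma(\varphi).
$$
\end{lemma}

\begin{proof}
By Equations \eqref{eq:boundary} and \eqref{eq:majorant},
$$
\varphi(\Lambda)\leq\varphi(U)+\varphi(\Lambda\setminus U)\leq\varphi(U)+S_\Lambda f-S_Uf+C|\partial_L\Lambda|+C|\partial_LU|,
$$
which is the first claim. The other two follow from Equation \eqref{eq:majorant} and the definition of $\gamma(\varphi)$.
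\end{proof}

\subsection{A function that detects deficient sets}

The following proposition is the main step. We will apply it with $\chi=\varphi$ when $\varphi$ is sub-additive. The extra generality is for Theorem \ref{thm:trim}.

\begin{proposition}\label{prop:detect}
Let $\varphi$ be a disjointly sub-additive set map with $\gamma(\varphi)>-\infty$ and $\varphi(\{1_G\})\leq M$ for a constant $M\geq1$. Let $\epsilon\in(0,1)$ and $t=\epsilon/(3M)$. Suppose that $\chi$ is a set map such that
\begin{equation}\label{eq:chi}
\varphi(U\cup E)\leq\varphi(U)+\chi(E)\quad\text{for all finite } U,E\subseteq G \text{ with } |E\cap U|<t|E|.
\end{equation}
Then, for every $\theta>0$, there exist $f$, $L$, and $C$ as in Lemma \ref{lem:majorant}, and a measurable function $h\colon X\to[0,1]$ with $\int h\,d\mu\leq\theta$, such that for every sufficiently invariant $E$ and almost every $x$,
\begin{equation}\label{eq:detect}
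\chi(E)(x)<S_Ef(x)-\epsilon|E|\quad\implies\quad A_Eh(x)\geq t.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:majorant} with $a=\gamma(\varphi)+\epsilon\theta/3$. The family
$$
\mathcal{E}=\{E\in\FSet:C|\partial_LE|\leq\epsilon|E|/3\}
$$
contains all sufficiently invariant sets and is closed under right translations. Call $E$ {\bf deficient at $x$} if $E\in\mathcal{E}$ and $\chi(E)(x)<S_Ef(x)-\epsilon|E|$. Observe that $E$ is deficient at $x$ if and only if $Eg$ is deficient at $g^{-1}x$.

\smallskip
\emph{Step 1: selection.} Fix $\Lambda\in\FSet$ and an ordering of its subsets. Given $x$, go through the subsets $E$ of $\Lambda$ in this order. Select $E$ if it is deficient at $x$ and fewer than $t|E|$ of its elements lie in previously selected sets. Let $U_\Lambda(x)$ be the union of the selected sets. It depends measurably on $x$ and, by construction,
\begin{equation}\label{eq:hit}
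|E\cap U_\Lambda(x)|\geq t|E|\quad\text{for every } E\subseteq\Lambda\text{ that is deficient at } x.
\end{equation}

Let $E_1,\dots,E_m$ be the selected sets in order, $U_0=\emptyset$, and $U_i=E_1\cup\dots\cup E_i$. By Equations \eqref{eq:boundary} and \eqref{eq:chi}, and since $f\leq M$, at the point $x$ we have
\begin{align*}
D(U_i)-D(U_{i-1})&\geq S_{E_i}f-S_{E_i\cap U_{i-1}}f-\chi(E_i)-C|\partial_LE_i|\\
&\geq\Big(\epsilon-Mt-\frac{\epsilon}{3}\Big)|E_i|=\frac{\epsilon}{3}|E_i|.
\end{align*}
Summing over $i$ and applying Lemma \ref{lem:gap}, we obtain
\begin{equation}\label{eq:small}
|U_\Lambda(x)|\leq\frac{3}{\epsilon}R(\Lambda)(x).
\end{equation}

\smallskip
\emph{Step 2: averaging.} Define
$$
h_\Lambda(x)=\frac{1}{|\Lambda|}\sum_{g\in G}\one[g\in U_\Lambda(g^{-1}x)].
$$
Only elements $g\in\Lambda$ contribute, so $0\leq h_\Lambda\leq1$. By the invariance of $\mu$ and Equation \eqref{eq:small},
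\begin{equation}\label{eq:inth}
\int h_\Lambda\,d\mu=\frac{1}{|\Lambda|}\int|U_\Lambda|\,d\mu\leq\frac{3}{\epsilon|\Lambda|}\int R(\Lambda)\,d\mu.
\end{equation}
For $e\in G$, replace $g$ by $eg$ in the sum that defines $h_\Lambda(ex)$. Summing over $e\in E$ gives
$$
S_Eh_\Lambda(x)=\frac{1}{|\Lambda|}\sum_{g\in G}|Eg\cap U_\Lambda(g^{-1}x)|.
$$
If $E$ is deficient at $x$, then Equation \eqref{eq:hit} applies to $Eg$ and $g^{-1}x$ for every $g\in\Int_E\Lambda$. Hence,
\begin{equation}\label{eq:avh}
A_Eh_\Lambda(x)\geq t\,\frac{|\Int_E\Lambda|}{|\Lambda|}\quad\text{if $E$ is deficient at $x$}.
\end{equation}

\smallskip
\emph{Step 3: passage to the limit.} Choose a F{\o}lner sequence $(\Lambda_j)_j$ along which the lower limit in Lemma \ref{lem:gap} is attained. After passing to a subsequence, $h_{\Lambda_j}$ converges weakly in $L^2_\mu(X)$ to a function $h$ with $0\leq h\leq1$. Equation \eqref{eq:inth} and the choice of $a$ give $\int h\,d\mu\leq\theta$. Fix $E\in\mathcal{E}$. Then $A_Eh_{\Lambda_j}\to A_Eh$ weakly, and the set of points at which $E$ is deficient does not depend on $j$. By Equation \eqref{eq:avh}, we have $A_Eh\geq t$ almost everywhere on this set.
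\end{proof}

\subsection{Additive bounds}

\theoremone*

\begin{proof}
We may assume that $\epsilon<1$, and it suffices to obtain $4\epsilon$ in place of $\epsilon$. Let $u=\varphi(\{1_G\})\geq0$ and choose $M\geq1$ with $\int(u-M)_+\,d\mu\leq\epsilon$. Consider the truncation
$$
\varphi_M(F)=\min_{E\subseteq F}\big(\varphi(E)+M|F\setminus E|\big),
$$
where the minimum is taken pointwise and $E$ may be empty. If $E\subseteq F$ and $E'\subseteq F'$, then $(F\cup F')\setminus(E\cup E')\subseteq(F\setminus E)\cup(F'\setminus E')$. It follows that $\varphi_M$ is a sub-additive set map, and $0\leq\varphi_M(F)\leq M|F|$. Since $\varphi(F)\leq\varphi(E)+S_{F\setminus E}u$ for $E\subseteq F$, we also have
\begin{equation}\label{eq:trunc}
\varphi_M(F)\leq\varphi(F)\leq\varphi_M(F)+S_F(u-M)_+.
\end{equation}

Apply Proposition \ref{prop:detect} to $\varphi_M$, with $\chi=\varphi_M$ and $\theta=\epsilon t/M$. Set
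$$
f^-=f-\epsilon-\frac{M}{t}h\quad\text{and}\quad f^+=f+\epsilon+(u-M)_+.
$$
Then $f^-\leq f^+$ and $\int(f^+-f^-)\,d\mu\leq4\epsilon$. The functions $f^-$ and $f^+-u=f+\epsilon-\min\{u,M\}$ are bounded.

Let $F$ be so invariant that $C|\partial_LF|\leq\epsilon|F|$ and Equation \eqref{eq:detect} holds for $F$. Equations \eqref{eq:majorant} and \eqref{eq:trunc} give $\varphi(F)\leq S_Ff^+$. For the lower bound, there are two cases. If $\varphi_M(F)(x)\geq S_Ff(x)-\epsilon|F|$, then
$$
S_Ff^-(x)\leq\varphi_M(F)(x)\leq\varphi(F)(x),
$$
because $h\geq0$. Otherwise $S_Fh(x)\geq t|F|$ and, since $f\leq M$,
$$
S_Ff^-(x)\leq M|F|-M|F|=0\leq\varphi(F)(x).
$$
This completes the proof.
\end{proof}

\begin{remark}
Ergodicity has not been used in this section so far. Thus Theorem \ref{thm:bounds} is valid for every probability measure preserving action.
\end{remark}

\subsection{Kingman's decomposition}

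As in \cite{cuneo,bi1}, we modify a sequence of approximations by coboundaries so that it converges. Here we also need a uniform one-sided control of the increments.

\corollaryone*

\begin{proof}
Write $\gamma=\gamma(\varphi)$. Call $v\in L^\infty_\mu(X)$ a {\bf minorant} if
$$
\lim_{F\to G}\frac{\|(S_Fv-\varphi(F))_+\|_\infty}{|F|}=0.
$$
Every minorant has integral at most $\gamma$. In Theorem \ref{thm:bounds} we have $\int f^+d\mu\geq\gamma$, so there are minorants with integral arbitrarily close to $\gamma$. We construct minorants $v_k$, $k\geq1$, such that
$$
\int v_k\,d\mu>\gamma-2^{-k}\quad\text{and}\quad v_{k+1}\leq v_k+2^{-k}.
$$
Start with any minorant $v_1$ that satisfies the first condition. Given $v_k$, choose a minorant $w$ with $\int w\,d\mu>\gamma-2^{-k-1}$, let $z=w-v_k$, and set
$$
v_{k+1}=v_k+\min\{A_Ez,2^{-k}\}
$$
for a set $E\in\FSet$ to be chosen. Since $v_{k+1}\leq w+(A_Ez-z)$, Equation \eqref{eq:cob} shows that $v_{k+1}$ is a minorant. We have $\int z\,d\mu<2^{-k}$. By the mean ergodic theorem, $\int v_{k+1}\,d\mu\to\int w\,d\mu$ as $E\to G$, so any sufficiently invariant $E$ completes the induction.

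The sequence $v_k+2^{1-k}$ is non-increasing and its integrals tend to $\gamma$. It therefore converges to some $f\in L^1_\mu(X)$ with $\int f\,d\mu=\gamma$. Put
$$
r(F)=\varphi(F)-S_Ff\quad\text{and}\quad b(F)=\|(S_Ff-\varphi(F))_+\|_\infty.
$$
For every $k$ we have $f\leq v_k+2^{1-k}$, so $b(F)$ is finite and $\limsup_{F\to G}b(F)/|F|\leq2^{1-k}$. Thus $b(F)/|F|\to0$. Finally, $\|r(F)\|_1\leq\int\varphi(F)\,d\mu-\gamma|F|+2b(F)$, and the definition of $\gamma$ gives $\|r(F)\|_1/|F|\to0$.
\end{proof}

In the terminology of \cite{bi1}, the function $f$ is an additive realization of $\varphi$ in $L^1_\mu(X)$, with the additional property of lying below $\varphi$ up to a uniformly sub-linear error. This error is unavoidable.

\begin{example}\label{ex:triangle}
Let $\Z$ act on $X=\Z/3\Z$ by rotation. Each $x$ determines a partition of $\Z$ into the blocks $B=\{j,j+1,j+2\}$ with $x+j=0$ in $X$. The set map
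$$
\varphi(F)(x)=\sum_B\big\lceil|F\cap B|/2\big\rceil
$$
is sub-additive and $\gamma(\varphi)=2/3$. If $S_Ff\leq\varphi(F)$ for every $F$, then the two-element subsets of a block give $f(x)+f(y)\leq1$ whenever $x\neq y$. Hence $\int f\,d\mu\leq1/2$.
\end{example}

\section{Sub-additive ergodic theorems}\label{sec:ergodic}

Corollary \ref{cor:dec} and the mean ergodic theorem show that $\varphi(F)/|F|\to\gamma(\varphi)$ in $L^1$ as $F\to G$, for every sub-additive set map $\varphi$. When $X$ is a point, this is the Ornstein--Weiss lemma. We now turn to pointwise convergence.

\theoremtwo*

\begin{proof}
Assume (A1), and let $\varphi$ be as in (A2). Given $\epsilon>0$, the functions $f^\pm$ of Theorem \ref{thm:bounds} belong to $L^p_\mu(X)$. Therefore, almost everywhere,
$$
\int f^-d\mu\leq\liminf_{n\to\infty}\frac{\varphi(F_n)}{|F_n|}\leq\limsup_{n\to\infty}\frac{\varphi(F_n)}{|F_n|}\leq\int f^+d\mu.
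$$
The interval $[\int f^-d\mu,\int f^+d\mu]$ contains $\gamma(\varphi)$ and has length at most $\epsilon$. Letting $\epsilon\to0$ along a sequence proves (A2). Conversely, $F\mapsto S_Ff$ is sub-additive whenever $f\geq0$, so (A2) implies (A1) by linearity. The last statement follows from \cite[Theorem 1.2]{lindenstrauss}.
\end{proof}

The same argument applies to nets. Smythe \cite{smythe} conjectured, in the setting of processes indexed by boxes, that an $L(\log L)^{d-1}$ condition suffices for unrestricted convergence. For sub-additive set maps, this is the case.

\begin{corollary}\label{cor:boxes}
Let $G=\Z^d$ and let $\varphi$ be a sub-additive set map such that $u=\varphi(\{0\})$ satisfies $\int u\log^{d-1}(2+u)\,d\mu<\infty$. Then, almost everywhere,
$$
\frac{\varphi([0,n_1)\times\dots\times[0,n_d))}{n_1\cdots n_d}\longrightarrow\gamma(\varphi)\quad\text{as }\min_in_i\to\infty.
$$
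\end{corollary}

\begin{proof}
By the theorem of Dunford \cite{dunford} and Zygmund \cite{zygmund}, the averages of a function in $L(\log L)^{d-1}$ over these boxes converge almost everywhere to its integral as $\min_in_i\to\infty$. The functions $f^\pm$ of Theorem \ref{thm:bounds} belong to this class, and a box is sufficiently invariant once all its sides are large. We conclude as in the previous proof.
\end{proof}

\section{Disjoint sub-additivity}\label{sec:disjoint}

When Equation \eqref{eq:sub} is only assumed for disjoint sets, even a small overlap prevents us from combining two sets. This is the reason why exact packings now determine the answer.

\subsection{A maximal inequality}

\begin{lemma}\label{lem:maximal}
Suppose that $(F_n)_n$ has the Vitali property with constant $c$. Let $D$ and $R\geq0$ be set maps such that $\sum_iD(E_i)\leq R(\Lambda)$ whenever $E_1,\dots,E_m$ are pairwise disjoint subsets of $\Lambda\in\FSet$. Put $\eta=\liminf_{\Lambda\to G}|\Lambda|^{-1}\int R(\Lambda)\,d\mu$. Then, for every $\lambda>0$,
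$$
\mu\Big(\sup_n\frac{D(F_n)}{|F_n|}>\lambda\Big)\leq\frac{\eta}{c\lambda}\quad\text{and}\quad\sup_n\int\frac{D(F_n)_+}{|F_n|}\,d\mu\leq\frac{\eta}{c}.
$$
\end{lemma}

\begin{proof}
Fix $N$, let $K=F_1\cup\dots\cup F_N$, and let $Y$ be the set where $D(F_n)>\lambda|F_n|$ for some $n\leq N$. Given $\Lambda$ and $x$, put $A=\{a\in\Int_K\Lambda:ax\in Y\}$. For each $a\in A$ choose $n(a)\leq N$ with $D(F_{n(a)}a)(x)>\lambda|F_{n(a)}|$. If $B$ is as in Equation \eqref{eq:vitali}, then
$$
c\lambda|A|\leq\sum_{b\in B}D(F_{n(b)}b)(x)\leq R(\Lambda)(x).
$$
Integration gives $c\lambda\,\mu(Y)|\Int_K\Lambda|\leq\int R(\Lambda)\,d\mu$. Taking the lower limit as $\Lambda\to G$, and then letting $N\to\infty$, proves the first inequality.

For the second, fix $n$ and apply Equation \eqref{eq:vitali} to $A=\Int_{F_n}\Lambda$ and the constant function $n$. By discarding at each point the translates on which $D$ is negative, we get $\sum_{b\in B}D(F_nb)_+\leq R(\Lambda)$. Integrate, use that $|F_n||B|\geq c|A|$, and take the lower limit as $\Lambda\to G$.
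\end{proof}

\subsection{A classification theorem for F{\o}lner sequences}

\theoremthree*

\begin{proof}
\emph{{\rm(B1)} implies {\rm(B2)}.} Lemma \ref{lem:maximal} with $D(F)=R(F)=S_F|v|$ is the maximal inequality of weak type $(1,1)$ for the averages $A_{F_n}v$. Hence the space of functions $v\in L^1_\mu(X)$ such that $A_{F_n}v\to\int v\,d\mu$ almost everywhere is closed. It contains the constants and, by Equation \eqref{eq:cob}, the functions $A_Ev-v$ with $v$ bounded. By the mean ergodic theorem, it is all of $L^1_\mu(X)$.

We may therefore subtract the ergodic sums of $\varphi(\{1_G\})$ and assume that $\varphi\leq0$. Write $\gamma=\gamma(\varphi)$. Lemma \ref{lem:majorant} gives $\limsup_n\varphi(F_n)/|F_n|\leq\gamma$ almost everywhere, which settles the case $\gamma=-\infty$. If $\gamma>-\infty$, fix $\eta>0$, apply Lemma \ref{lem:majorant} with $a=\gamma+\eta$, and define $D$ and $R$ by Equation \eqref{eq:DR}. For pairwise disjoint subsets $E_i$ of $\Lambda$, Equation \eqref{eq:boundary} and Lemma \ref{lem:gap} give
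$$
\sum_iD(E_i)\leq D\Big(\bigcup_iE_i\Big)\leq R(\Lambda).
$$
By Lemma \ref{lem:maximal}, outside a set of measure at most $\eta/(c\lambda)$,
$$
\liminf_{n\to\infty}\frac{\varphi(F_n)}{|F_n|}\geq\lim_{n\to\infty}\Big(A_{F_n}f-C\frac{|\partial_LF_n|}{|F_n|}\Big)-\lambda\geq\gamma-\lambda.
$$
Letting $\eta\to0$ and then $\lambda\to0$ proves almost everywhere convergence. The second inequality of Lemma \ref{lem:maximal} gives $\liminf_n|F_n|^{-1}\int\varphi(F_n)\,d\mu\geq\gamma-\eta/c$ for every $\eta>0$. Thus the integrals converge to $\gamma$. Since $\varphi\leq0$, Scheff\'e's lemma gives convergence in $L^1$.

\smallskip
Bernoulli actions are ergodic, so (B2) implies (B3).

\smallskip
\emph{{\rm(B3)} implies {\rm(B1)}.} Suppose that the Vitali property fails. Then it fails for every tail $(F_n)_{n\geq N}$. Indeed, given $A$ and $n\colon A\to\N$, one of the sets $\{n=1\},\dots,\{n=N-1\},\{n\geq N\}$ has at least $|A|/N$ elements, and Lemma \ref{lem:packing} handles the first $N-1$ of them.

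We can therefore choose inductively sets $A_j\in\FSet$, functions $n_j\colon A_j\to\N$, and a subsequence $(\Lambda_j)_{j\geq1}$ of $(F_n)_n$ with the following properties, where $W_j=\bigcup_{a\in A_j}F_{n_j(a)}a$:
\begin{enumerate}
\item[(i)] every disjoint subfamily of $(F_{n_j(a)}a)_{a\in A_j}$ has total size at most $4^{-j}|A_j|$;
\item[(ii)] $n_j(a)\geq j$ and $|F_{n_j(a)}|>|\Lambda_i|$ for all $a\in A_j$ and $i<j$;
\item[(iii)] $|W_i^{-1}\Lambda_j|\leq2|\Lambda_j|$ for all $i\leq j$.
\end{enumerate}
At stage $j$, we first choose $A_j$ and $n_j$ from a sufficiently distant tail, and then $\Lambda_j$.

Let $X=(\{0,1\}^{\N})^G$ with the action $(gx)(k)=x(kg)$. Let $\mu$ be the measure for which the coordinates $x(g)_j$ are independent and $x(g)_j=1$ with probability $1/|A_j|$. A set is {\bf marked at $x$} if it equals $F_{n_j(a)}ag$ for some $j$, some $a\in A_j$, and some $g$ with $x(g)_j=1$. Let $\psi(F)(x)$ be the largest size of a subset of $F$ that is a disjoint union of sets marked at $x$. A set $E$ is marked at $gx$ if and only if $Eg$ is marked at $x$. Hence $\varphi=-\psi$ is a set map. It is disjointly sub-additive and $|\varphi(F)|\leq|F|$.

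The events ``$x(a^{-1})_j=1$ for some $a\in A_j$'' are independent as $j$ varies, and each has probability at least $1-e^{-1}$. When the $j$-th one occurs, some $F_n$ with $n\geq j$ is itself marked. By the Borel--Cantelli lemma,
$$
\limsup_{n\to\infty}\frac{\psi(F_n)}{|F_n|}=1\quad\text{almost everywhere}.
$$
On the other hand, a marked set $F_{n_i(a)}ag$ contained in $\Lambda_j$ has $i\leq j$, by (ii), and $g\in W_i^{-1}\Lambda_j$. We group a disjoint family of such sets according to $(i,g)$. Then (i) and (iii) give
$$
\int\psi(\Lambda_j)\,d\mu\leq\sum_{i\leq j}\ \sum_{g\in W_i^{-1}\Lambda_j}4^{-i}|A_i|\,\mu\big(x(g)_i=1\big)\leq\frac23|\Lambda_j|.
$$
By Fatou's lemma, $\liminf_n\psi(F_n)/|F_n|<1$ on a set of positive measure, so (B3) fails.

\smallskip
\emph{Tempered sequences.} If the Vitali property holds with constant $c$, then applying it to $\Int_{F_n}\Lambda$ and the constant function $n$ shows that $\rho(F_n)\geq c$. Conversely, assume Equation \eqref{eq:tempered} and $\rho_0=\inf_n\rho(F_n)>0$. Given $A$ and $n\colon A\to\N$, we treat the values $m$ of $n$ in decreasing order. Let $A'_m$ be the set of $a\in A$ such that $n(a)=m$ and $F_ma$ is disjoint from all the sets chosen at earlier stages. Using Lemma \ref{lem:packing}, choose pairwise disjoint sets $F_mb$, $b\in B_m\subseteq A'_m$, with $|F_m||B_m|\geq\rho_0|A'_m|$. All the chosen sets are pairwise disjoint. If $a\in A$ belongs to none of the sets $A'_m$, then $F_{n(a)}a$ meets $F_mb$ for some $m>n(a)$ and $b\in B_m$, so $a\in\bigcup_{k<m}F_k^{-1}F_mb$. Consequently,
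$$
|A|\leq\big(\rho_0^{-1}+C_0\big)\sum_m|F_m||B_m|,
$$
which is the Vitali property. The statement on tiles follows from Lemma \ref{lem:packing}.
\end{proof}

\begin{remark}
Every group with a F{\o}lner sequence of tiles has a sequence satisfying (B2), obtained by passing to a tempered subsequence. This includes all solvable groups and all residually finite amenable groups \cite{weiss}. By Lemma \ref{lem:packing}, condition (B2) also holds, with no tiling assumption, along every increasing F{\o}lner sequence that satisfies Tempelman's condition $\sup_n|F_n^{-1}F_n|/|F_n|<\infty$.
\end{remark}

\subsection{Convergence after negligible modifications}

\theoremfour*

\begin{proof}
By Lemma \ref{lem:stable}, we may subtract the ergodic sums of $\varphi(\{1_G\})$ and assume that $\varphi\leq0$. Write $\gamma=\gamma(\varphi)$. Every sequence $(E_n)_n$ as in the statement is F{\o}lner. The upper bound thus follows from Lemma \ref{lem:stable} and Lemma \ref{lem:majorant}, applied to a sequence of values of $a$ decreasing to $\gamma$. If $\gamma=-\infty$, we can take $E_n=F_n$.

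Suppose that $\gamma>-\infty$. Given $\epsilon\in(0,1)$, let $t=\epsilon/3$ and
$$
\chi(F)=\max\{\varphi(E):E\subseteq F,\ |F\setminus E|<t|F|\}.
$$
Since $\varphi(U\cup E)\leq\varphi(U)+\varphi(E\setminus U)$, Equation \eqref{eq:chi} holds. Apply Proposition \ref{prop:detect} with $M=1$ and $\theta=t/2$. For almost every $x$ and all large $n$, we have $A_{F_n}h(x)<t$ and $A_{F_n}f(x)\geq\gamma-\epsilon$. By Equation \eqref{eq:detect}, there is then $E\subseteq F_n$ with
$$
|F_n\setminus E|<\epsilon|F_n|\quad\text{and}\quad\varphi(E)(x)\geq(\gamma-2\epsilon)|F_n|.
$$
For almost every $x$, this holds for each $\epsilon=1/k$, $k\geq2$, once $n$ is large enough. Letting $k$ tend to infinity slowly with $n$, we obtain sets $E_n$ with $|E_n|/|F_n|\to1$ and $\liminf_n\varphi(E_n)(x)/|E_n|\geq\gamma$. Together with the upper bound, this proves the theorem.
\end{proof}

\subsection{Examples}

The following examples separate the conditions in Theorems \ref{thm:transfer} and \ref{thm:vitali}. All intervals are intervals of integers.

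\begin{example}[Tempered sequences]
In $\Z$, the sets $F_J=[0,J^2)\cup\{J^2,2J^2,\dots,J^3\}$ form a F{\o}lner sequence. Since $F_J-F_J\supseteq[0,J^3]$, disjoint translates of $F_J$ differ by a shift larger than $J^3$. Hence $\rho(F_J)\leq(J^2+J)/J^3\to0$. Along a tempered subsequence, Kingman's theorem holds for all sub-additive set maps and fails for a disjointly sub-additive one. In particular, one cannot always take $E_n=F_n$ in the last assertion of Theorem \ref{thm:trim}.
\end{example}

\begin{example}[Boxes]
In $\Z^2$, enumerate the boxes $[0,n_1)\times[0,n_2)$ with $n_1\leq n_2\leq n_1^2$. They form a F{\o}lner sequence of tiles, to which Corollary \ref{cor:boxes} applies. The boxes $[0,2^i)\times[0,2^{6k-i})$, $2k\leq i\leq3k$, have size $2^{6k}$, and their union $U$ has size at least $k2^{6k-1}$. Assign to each $a\in-U$ one of these boxes containing $-a$. All the resulting translates contain $0$, so the Vitali property fails. Therefore Corollary \ref{cor:boxes} is false for disjointly sub-additive set maps, even when $|\varphi(F)|\leq|F|$.
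\end{example}

\begin{example}[Tiles along which Birkhoff's theorem holds in $L^1$]
For $J\geq2$, let $m=m_J\geq16J^3$ be a multiple of $4$, and put $q_i=m/2+3Ji$ for $1\leq i\leq J$. For $1\leq j\leq J$, obtain $T_{J,j}\subseteq\Z$ from $[0,m)$ by shifting the two points $q_i$ and $q_i+j$ by $(i-j)m$, for each $i\neq j$. This set is a complete system of residues modulo $m$, and hence a tile. The union $U_J$ of $[0,m)$ and the sets $T_{J,j}$ has at most $m+2J^2$ elements. If $m_J$ grows fast enough, $(U_J)_J$ is a tempered F{\o}lner sequence. By Lemma \ref{lem:stable}, the sets $T_{J,j}$, listed by increasing $J$, satisfy (A1) with $p=1$ for every ergodic action.

Let $A=\bigcup_{j=1}^J(jm+[0,m/4))$ and assign $T_{J,j}$ to the points of the $j$-th interval. Two translates coming from the same interval intersect, since $[0,m/2)\subseteq T_{J,j}$. Suppose that $a$ and $b$ lie in the $j$-th and $i$-th intervals, with $i\neq j$. Then $T_{J,j}+a$ contains two points of $[0,m)+b$ at distance $j$. No two points of $[0,m)\setminus T_{J,i}$ are at distance $j$, so $T_{J,j}+a$ meets $T_{J,i}+b$. A disjoint subfamily thus has total size at most $m=4|A|/J$, and the Vitali property fails. Hence, in the last statement of Theorem \ref{thm:vitali}, temperedness cannot be replaced by the validity of Birkhoff's theorem.
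\end{example}

\section{An application to thermodynamic formalism}\label{sec:thermo}

The relative pressure of Ledrappier and Walters \cite{lw} measures the weighted complexity of the fibers of a factor map. For amenable groups, the Ornstein--Weiss lemma defines such quantities after integration over the base. We show that the pressure can be read off almost every individual fiber, for every open cover and every asymptotically additive potential.

Let $G$ act continuously on compact metric spaces $Y$ and $X$, let $\pi\colon Y\to X$ be a continuous equivariant surjection, and let $\mu$ be an ergodic invariant Borel probability measure on $X$. Fix a finite open cover $\mathcal{U}$ of $Y$ and write $\mathcal{U}_F=\bigvee_{g\in F}g^{-1}\mathcal{U}$. An equivariant map $\Phi\colon\FSet\to\mathcal{C}(Y)$ with $\sup_F\|\Phi(F)\|_\infty/|F|<\infty$ is {\bf asymptotically additive} if
$$
\inf_{\phi\in\mathcal{C}(Y)}\limsup_{F\to G}\frac{\|\Phi(F)-S_F\phi\|_\infty}{|F|}=0.
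$$
By \cite[Theorem 1]{bi1}, this infimum is attained. Define the {\bf fiber partition function}
$$
Z_F(\Phi,x)=\inf_{\mathcal{V}}\sum_{V\in\mathcal{V}}\sup_{y\in V}\exp\Phi(F)(y),
$$
where $\mathcal{V}$ runs over the finite covers of $\pi^{-1}(x)$ by non-empty open subsets of $Y$, each contained in a member of $\mathcal{U}_F$.

\begin{proposition}
If $\Phi$ is asymptotically additive, there exists $P\in\R$ such that
$$
\lim_{n\to\infty}\frac{1}{|F_n|}\log Z_{F_n}(\Phi,x)=P\quad\text{for $\mu$-almost every } x,
$$
along every F{\o}lner sequence that satisfies {\rm(A1)} with $p=\infty$. If $G=\Z^d$, the same holds along boxes whose shortest side tends to infinity.
\end{proposition}

\begin{proof}
Choose $\phi$ attaining the infimum above. Replacing $\Phi(F)$ by $S_F\phi$ changes $\log Z_F$ by at most $\|\Phi(F)-S_F\phi\|_\infty=o(|F|)$. Adding a constant $s$ to $\phi$ changes it by $s|F|$. We may thus assume that $\Phi(F)=S_F\phi$ with $\phi\geq0$.

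Set $\varphi(F)(x)=\log Z_F(\Phi,x)$. An open cover of a fiber also covers all nearby fibers, so $\varphi(F)$ is upper semi-continuous. It satisfies $0\leq\varphi(F)\leq(\log|\mathcal{U}|+\|\phi\|_\infty)|F|$. Translating covers by $g$ shows that $\varphi(Fg)(x)=\varphi(F)(gx)$. If $\mathcal{V}$ and $\mathcal{V}'$ are admissible for $E$ and $F$, then the non-empty sets $V\cap V'$ form an admissible cover for $E\cup F$. Since $S_{E\cup F}\phi\leq S_E\phi+S_F\phi$, the set map $\varphi$ is sub-additive. Theorem \ref{thm:transfer} and Corollary \ref{cor:boxes} give the result with $P=\gamma(\varphi)$.
\end{proof}

\end{document}
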